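\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Th}{\mathbb{F}}
\newcommand{\Ker}{\mathsf{Ker}}

\begin{document}

\title{\textsc{The homology of ordered groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected space $X$ receives an acyclic map from the classifying space of a group with a two-sided invariant total order. This group can be chosen to contain any given ordered group, and to be simple when $X$ is simply connected. For non-contractible $X$, a finitely generated ordered group with an acyclic map to $X$ exists exactly when $X$ has countable homotopy type, $\pi_1(X)$ is finitely generated and $H^1(X;\Z)\neq 0$. We also determine which sequences of abelian groups are the homology of an ordered group with a finite classifying space. As an application to categorical Galois theory, every abelian object in the category of preordered groups is shown to be the kernel of the universal central extension of a partially ordered group.
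\end{abstract}
\keywords{Ordered groups, preordered groups, group homology, Kan--Thurston theorem, relatively convex subgroup, graph of groups, universal central extension.}
\maketitle

\section*{Introduction}

A \emph{preordered group} can be described as a pair $(G,P)$, where $G$ is a group and $P$, the \emph{positive cone}, is a submonoid stable under conjugation. It is \emph{partially ordered} if $P\cap P^{-1}=\{1\}$, and \emph{ordered} if moreover $P\cup P^{-1}=G$. Thus, in this article, an \emph{order} on a group is total and invariant on both sides, and \emph{orderable} means what is often called bi-orderable. The exactness properties of the category $\mathsf{PreOrdGrp}$ of preordered groups were worked out in \cite{CMFM}. Gran and Michel \cite{GM} identified its abelian objects with the monomorphisms of abelian groups and described the associated central extensions, in the sense of \cite{JK}. They proposed to build on this a homology theory of preordered groups, following \cite{DEG}.

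A basic question for any such theory is \emph{what an order forces on homology}. The decisive case is that of total orders, which restrict a group severely: an orderable group has unique roots, and each of its non-trivial finitely generated subgroups maps onto $\Z$.

We show that, in general, an order forces nothing. If $G$ is an ordered group and $X$ a connected CW complex, then every map $f\colon BG\to X$ factors as
\begin{center}
\begin{tikzcd}
BG \arrow[rr,hook] \arrow[dr,"f"'] & & BG' \arrow[dl,"f'"]\\
& X &
\end{tikzcd}
\end{center}
where $G'$ is an ordered group containing $G$ with its order, and $f'$ is \emph{acyclic}, that is, an isomorphism on homology for all local coefficients on $X$. The kernel of $G'\to\pi_1(X)$ can even be taken simple (Theorem \ref{main}). In particular, every connected homotopy type is a plus construction of the classifying space of an ordered group.

We then consider finiteness conditions, under which the existence of a surjection onto $\Z$ becomes an obstruction. For finitely generated groups it is the only one caused by the order: a non-contractible $X$ receives an acyclic map from the classifying space of a finitely generated orderable group if and only if it has countable homotopy type, $\pi_1(X)$ is finitely generated and $H^1(X;\Z)\neq0$ (Theorem \ref{fg}). Orderable groups with a finite classifying space realize the homology of $X\times S^1$ for every finite connected complex $X$ (Theorem \ref{times circle}). The integral homology groups of the non-trivial ones are exactly the finite sequences of finitely generated abelian groups with $H_1$ infinite (Theorem \ref{type F}). Finally we return to the Galois structure of \cite{GM}, and prove that every monomorphism of abelian groups is the kernel of the universal central extension of a partially ordered group (Theorem \ref{Galois}).

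For groups without an order, the existence of an acyclic map $BG\to X$ is the theorem of Kan and Thurston \cite{KT}; see \cite{BDH,Maunder,Leary} for other proofs and refinements. To our knowledge, ordered models were available only for particular spaces. For instance, the derived subgroup of Thompson's group $\Th$ has the homology of $\Omega S^3$ \cite{GS}. The general constructions use amalgamated products and, in the finite case, finitely generated acyclic groups. The former need not preserve orderability, as the Klein bottle group $\Z*_{2\Z}\Z$ shows, and the latter are never orderable unless trivial.

Our main tool is an ordering criterion for graphs of groups (Proposition \ref{criterion}). It extends Bergman's theorem \cite{Bergman} on amalgams of copies of one group, and uses a result of Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}. It lets us kill any class in the homotopy fibre of $f$ that comes from an orderable group. An induction on the degree then shows that all classes are of this kind. We also adapt the mitotic groups of \cite{BDH} and, for finite complexes, the induction of \cite{Maunder}. One case is left open: we do not determine which finite complexes receive an \emph{acyclic} map from a \emph{finite} aspherical complex with orderable fundamental group.

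\section{Relatively convex subgroups and acyclic maps}

We collect here the background used below, referring to \cite{DNR} for ordered groups and to \cite{Serre} for groups acting on trees. Groups are written multiplicatively, and $[x,y]=xyx^{-1}y^{-1}$.

Two \emph{lexicographic} constructions will be used constantly. A direct sum of ordered groups over a totally ordered index set is ordered by the sign of the first non-trivial component. If $G/N$ is ordered and $N$ has an order invariant under conjugation by $G$, then $G$ is ordered by taking the sign in $G/N$ for elements outside $N$, and the sign in $N$ for the others.

\begin{definition}\cite{ADS}
A subgroup $H$ of a group $G$ is \emph{(left) relatively convex} when the set $G/H$ has a total order invariant under the left action of $G$.
\end{definition}

\begin{lemma}\label{convex}
\begin{enumerate}
\item Relative convexity is transitive.
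\item Inverse images of relatively convex subgroups under homomorphisms are relatively convex. In particular, so are kernels of homomorphisms to orderable groups.
\item A subgroup that is relatively convex in each member of a directed family of groups is relatively convex in their union.
\item In an orderable group, retracts and centralizers of elements are relatively convex.
\item If $G$ is orderable and $\rho\colon G\to U$ maps $H\le G$ injectively onto a relatively convex subgroup of $U$, then $H$ is relatively convex in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $K\le H\le G$, compare two points of $G/K$ first in $G/H$, and order each fibre $gH/K$ by translating the order of $H/K$. (2) For $\rho\colon G\to U$, the $G$-set $G/\rho^{-1}(H)$ embeds in $U/H$. (3) Take the limit of the orders along an ultrafilter containing the final segments of the directed set. (4) The coset space of a centralizer is a conjugacy class, whose order is invariant under conjugation. If $G=N\rtimes H$, then $G/H\cong N$, on which $nh$ acts by the increasing map $x\mapsto nhxh^{-1}$. (5) The subgroup $H$ is a retract of $\rho^{-1}(\rho(H))$.
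\end{proof}

\begin{theorem}\label{vertex}\cite[Theorems 14 and 17]{ADS}
Let a group $\Pi$ act without inversions on a tree. If each edge stabilizer is relatively convex in the stabilizers of both end points, then each vertex stabilizer is relatively convex in $\Pi$.
\end{theorem}

We write $BG$ for the realization of the nerve of $G$. Homology has integer coefficients unless stated otherwise. A map $Y\to X$ of connected CW complexes is \emph{acyclic} when its homotopy fibre has the homology of a point. This holds if and only if it induces an isomorphism on homology for every local coefficient system on $X$. In that case $\pi_1(Y)\to\pi_1(X)$ is surjective with perfect kernel, and $X$ is the plus construction of $Y$ with respect to that kernel \cite{HH}. A group is \emph{acyclic} if it has the homology of the trivial group, and \emph{of type F} if it has a finite classifying space. Recall also that a graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical, and that a connected CW complex has countable homotopy type if and only if its homotopy groups are countable.

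\section{An ordering criterion for graphs of groups}

Bergman proved that a double $U*_HU$ of an orderable group is orderable precisely when $H$ is relatively convex \cite{Bergman}. We need to amalgamate different groups, and we do so by comparing them with a single group $U$. The comparison maps are injective in the first step, but not in the second.

\begin{lemma}\label{free kernel}
Let $\Pi$ act without inversions on a tree $T$, and let $\rho\colon\Pi\to U$ be a homomorphism to an ordered group. Assume that $\rho$ is injective on vertex stabilizers and maps edge stabilizers onto relatively convex subgroups of $U$. Then $\Pi$ has an order for which $\rho$ is monotone.
\end{lemma}

\begin{proof}
The kernel $K$ of $\rho$ acts freely on $T$, so it is a free group. Fix a $\Pi$-invariant orientation of $T$, and let $\Omega$ be the set of edges of $K\backslash T$. Then
\[K/[K,K]\cong H_1(K\backslash T)\subseteq \Z[\Omega]\]
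as $\Pi$-modules. The orbits of $\Omega$ have the form $\rho(\Pi)/\rho(\Pi_e)$, so $\Omega$ has a $\Pi$-invariant total order. By the theorems of Magnus and Witt \cite[Chapter 5]{MKS}, the lower central series $(\gamma_nK)$ has trivial intersection, and $\gamma_nK/\gamma_{n+1}K$ embeds naturally in $(K/[K,K])^{\otimes n}\subseteq\Z[\Omega^n]$. The lexicographic order of $\Z[\Omega^n]$ is $\Pi$-invariant. Declare $x\in\gamma_nK\setminus\gamma_{n+1}K$ positive when its image in $\Z[\Omega^n]$ is positive. This is a $\Pi$-invariant order on $K$, and it remains to order $\Pi$ lexicographically.
\end{proof}

\begin{proposition}\label{criterion}
Let $\Pi$ be the fundamental group of a graph of groups whose vertex groups $G_v$ are ordered. Suppose that a homomorphism $\rho\colon\Pi\to U$ to an ordered group maps each edge group injectively onto a relatively convex subgroup of $U$. Then each $G_v$ is relatively convex in $\Pi$, and $\Pi$ has an order which makes $\rho$ monotone and agrees with the given order on each $G_v\cap\Ker(\rho)$.
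\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{convex}(5) and Theorem \ref{vertex}.

Let $T$ be the Bass--Serre tree. For a vertex $x$ put $K_x=\Pi_x\cap\Ker(\rho)$. The order of a vertex group is invariant under its inner automorphisms. We can therefore transport the given orders to all the $K_x$, in such a way that conjugation by any $g\in\Pi$ is a monotone map $K_x\to K_{gx}$. Let $K$ be the subgroup generated by the $K_x$. It is normal in $\Pi$, meets $\Pi_x$ in $K_x$, and meets the edge stabilizers trivially. As $K$ is generated by vertex stabilizers, $\bar T=K\backslash T$ is a tree. Lifting it to $T$ by $v\mapsto\tilde v$, we get that $K$ is the free product of the groups $K_{\tilde v}$.

The group $\Pi/K$ acts on $\bar T$, and the induced map $\Pi/K\to U$ satisfies the assumptions of Lemma \ref{free kernel}. So $\Pi/K$ has an order making this map monotone. By Lemma \ref{convex}(5) and Theorem \ref{vertex}, the vertex set of $\bar T$ has a $\Pi$-invariant total order.

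Let $D$ be the kernel of the canonical map $K\to\bigoplus_vK_{\tilde v}$. If $x$ lies over $v$, then $K_x$ is conjugate in $K$ to $K_{\tilde v}$, and hence maps isomorphically onto the summand of index $v$. It follows that $D$ is generated by the subgroups $[K_x,K_y]$ with $x$ and $y$ over distinct vertices of $\bar T$. In particular $D$ is normal in $\Pi$. The order that $K_x$ induces on the summand of index $v$ does not depend on $x$, because $K$ acts on this summand by inner automorphisms. Thus $\Pi$ permutes the summands of $K/D$ by monotone isomorphisms, and it preserves the order of the index set. The lexicographic order of $K/D$ is therefore $\Pi$-invariant. Together with the order of $\Pi/K$, it makes $\Pi/D$ an ordered group.

The quotient map $\Pi\to\Pi/D$ is injective on vertex stabilizers, since $\Pi_x\cap D=K_x\cap D=1$. The images of the edge stabilizers are relatively convex, by Lemma \ref{convex}(5) applied to $\Pi/D\to U$. A second application of Lemma \ref{free kernel} gives an order on $\Pi$ making $\Pi\to\Pi/D$ monotone, and this order has the required properties.
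\end{proof}

For trivial $U$ one recovers Vinogradov's theorem that orders on a family of groups extend to their free product.

\section{Acyclic envelopes of ordered groups}

The purpose of this section is to produce the groups $U$ to which the criterion will be applied. Let $\Th$ be Thompson's group of dyadic piecewise linear homeomorphisms of $[0,1]$. It is finitely generated, orderable, and transitive on the intervals $[x,y)$ with dyadic end points $0<x<y<1$ \cite{CFP}.

For an ordered group $H$, let $\mathrm{St}(H)$ be the group of functions $[0,1)\to H$ which are trivial near $0$ and near $1$, and constant on each piece of some finite partition into intervals $[x,y)$ with dyadic end points. Order it by the sign of the leftmost non-trivial value, and order
\[m(H)=\mathrm{St}(H)\rtimes\Th\]
lexicographically. (This is a variant of the generalized Thompson groups of \cite{Tanushevski}.) Let $\iota(h)$ be the function equal to $h$ on $[\frac14,\frac12)$ and to $1$ elsewhere. Then $m$ is an endofunctor of the category of ordered groups and monotone embeddings, and $\iota\colon H\to m(H)$ is natural.

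\begin{lemma}\label{m}
\begin{enumerate}
\item The subgroup $\iota(H)$ is relatively convex in $m(H)$, and generates $m(H)$ together with $\Th$.
\item There are $s,d\in\Th$ such that $\iota(H)$ commutes with $s\,\iota(H)s^{-1}$, and $dxd^{-1}=x\cdot sxs^{-1}$ for all $x\in\iota(H)$. In particular $\iota(H)\subseteq[m(H),m(H)]$.
\item If $H\le H'$, then $m(H)\cap\iota(H')=\iota(H)$ in $m(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation at $\frac14$ makes $\iota(H)$ a retract of $\mathrm{St}(H)$, which is the kernel of $m(H)\to\Th$. With the transitivity of $\Th$, this gives (1). For (2), let $s$ and $d$ send $[\frac14,\frac12)$ onto $[\frac12,\frac34)$ and $[\frac14,\frac34)$, respectively. Statement (3) is immediate.
\end{proof}

A group is \emph{mitotic} if each of its finitely generated subgroups admits elements $s,d$ of the group as in (2). Mitotic groups are acyclic \cite[Section 4]{BDH}.

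We iterate in two directions. Let $w$ be any endofunctor of the same category, with a natural embedding $\iota\colon H\to w(H)$. Given $H$, put $R_{p,q}=w^{q-p}(H)$ for integers $p\le q$, and consider the embeddings
\[\iota\colon R_{p,q}\to R_{p,q+1},\qquad w^{q-p}(\iota)\colon R_{p,q}\to R_{p-1,q}.\]
They commute by naturality. Their colimit is an ordered group $R$, which we call the \emph{$w$-tower} on $H$. The equalities $R_{p,q}=R_{p+1,q+1}$ induce a monotone automorphism $\tau$ of $R$. The groups $R_{p,p}$ and $R_{p+1,p+1}$ are embedded in $R_{p,p+1}$ by the same map. Hence all the $R_{p,p}$ give a single copy of $H$ in $R$, and $\tau$ fixes it pointwise.

\begin{proposition}\label{envelope}
The $m$-tower $M(H)$ on an ordered group $H$ is acyclic, and it is countable if $H$ is. The subgroup $H$ is relatively convex in $M(H)$, and is the whole fixed subgroup of $\tau$. If $H$ is finitely generated, then so is the ordered group $M(H)\rtimes\langle\tau\rangle$.
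\end{proposition}

\begin{proof}
By Lemma \ref{m}(2), $M(H)$ is mitotic. Countability is clear. Let $x\in R_{p,q}$ be fixed by $\tau$, and put $n=q-p$. Then $x=\tau^n(x)$ also lies in $R_{q,q+n}$, which is the subgroup $m^n(R_{q,q})$ of $R_{p,q+n}=m^n(R_{p,q})$. Applying Lemma \ref{m}(3) $n$ times gives $x\in R_{q,q}=H$. Thus $H$ is the intersection of $M(H)$ with the centralizer of $\tau$ in $M(H)\rtimes\langle\tau\rangle$, and so it is relatively convex.

For $p<q$, the group $R_{p,q}$ is generated by $R_{p,q-1}$ and a copy $\Th_q$ of $\Th$ that does not depend on $p$. Since $\tau(\Th_q)=\Th_{q+1}$, the semidirect product is generated by $H$, $\Th_0$ and $\tau$.
\end{proof}

The next two results are needed only to obtain finitely generated groups and simple groups, respectively. The first uses the classical wreath product method for two-generator embeddings (see \cite{Neumann}).

\begin{corollary}\label{fg envelope}
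Let $H$ be a countable orderable group and $\chi\colon H\to\Z$ a homomorphism. Then $H$ is a relatively convex subgroup of a finitely generated orderable group $S$ such that $\chi$ extends to a surjection $S\to\Z$ with acyclic kernel.
\end{corollary}

\begin{proof}
The group $L=M(H)=\{h_1,h_2,\dots\}$ is perfect. Let $C$ be the group of functions $\Z\to L$ with support bounded below, ordered by the first non-trivial value, and let $u$ be the shift. Define $x\in C$ by $x(2^i)=h_i$ for $i\geq 1$ and $x(n)=1$ otherwise, and put $E=\langle x,u\rangle\le C\rtimes\langle u\rangle$. For $i\ne j$, the supports of the translates $n\mapsto x(n+2^i)$ and $n\mapsto x(n+2^j)$ meet at most in $0$. Their commutator is thus supported at $0$, with value $[h_i,h_j]$. So $E$ contains the copy of $L$ supported at $0$. This copy is a retract of $C$, hence it is relatively convex in $C\rtimes\langle u\rangle$ and in $E$. Therefore $H$ is relatively convex in the two-generator ordered group $E$.

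Let $S=M(E)\rtimes\langle\tau\rangle$, with its projection to $\Z$, and embed $H$ by $h\mapsto h\tau^{\chi(h)}$. The image is a retract of $H\times\langle\tau\rangle$. The latter is relatively convex in $E\times\langle\tau\rangle$, which is the centralizer of $\tau$ in $S$.
\end{proof}

\begin{proposition}\label{normal closure}
Every ordered group $E$ has a monotone embedding, with relatively convex image, in an ordered group $S$ in which the normal closure of each non-trivial element of $E$ contains $E$. If $E$ is countable, then $S$ can be taken countable.
\end{proposition}

\begin{proof}
Let $w(H)=\big(\bigoplus_{E}m(H)\big)\rtimes E$ be the lexicographically ordered wreath product, and embed $H$ by $\iota$ in the summand of index $1$. The image is relatively convex. Let $R$ be the $w$-tower on the trivial group, and $S=R\rtimes\langle\tau\rangle$. For $p<q$, the top group $E_q\cong E$ of the wreath product $R_{p,q}$ does not depend on $p$, and $\tau(E_q)=E_{q+1}$. We identify $E$ with $E_0$. It is a retract of $R_{p,0}$ for all $p<0$, so it is relatively convex in $S$ by Lemma \ref{convex}.

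A non-trivial element of $E_0$ is conjugate in $S$ to some $c\ne1$ in $E_1$. For $x,y$ in the summand $m(R_{-1,0})$ of index $1$ of $R_{-1,1}$, we have $[[x,c],y]=[x,y]$. The normal closure of $c$ therefore contains the derived subgroup of this summand. By Lemma \ref{m}(2), it contains $R_{-1,0}\supseteq E_0$.
\end{proof}

\section{A relative Kan--Thurston theorem for ordered groups}

We can now prove the main result. Spaces and maps are pointed, and $X$ is a connected CW complex.

\begin{definition}
An \emph{ordered group over $X$} is a pair $(G,f)$ with $G$ an ordered group and $f\colon BG\to X$ a map. An \emph{enlargement} of it is such a pair $(G',f')$ where $G$ is a subgroup of $G'$ with the induced order, and $f'$ restricts to $f$.
\end{definition}

We write $N(f)$ for the kernel of $G\to\pi_1(X)$, and $\Phi(f)$ for the homotopy fibre of $f$. Its points are the pairs $(y,\gamma)$ with $y\in BG$ and $\gamma$ a path from $f(y)$ to the base point. The union of a chain of enlargements is an enlargement. By compactness, the homology of its homotopy fibre is the colimit of the homologies of the fibres in the chain.

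The proof rests on two lemmas. In both of them, $G'$ is countable when the given groups are.

\begin{lemma}\label{killing}
Let $(G,f)$ be an ordered group over $X$, let $H$ be an orderable group, and let $c\colon BH\to\Phi(f)$ be a map. Then there is an enlargement $(G',f')$ such that the composite $BH\to\Phi(f)\to\Phi(f')$ is zero on reduced homology.
\end{lemma}

\begin{proof}
Since $\Phi(f)\to BG$ is a fibration, we may deform $c$ so that $c(y)=(B\alpha(y),\gamma_y)$ for a homomorphism $\alpha\colon H\to G$. Let $i\colon H\to U=M(H)$ be the inclusion, and form
\[G'=(G\times U)*_HU\]
along the embeddings $(\alpha,i)$ and $i$. The second projection and the identity define $\rho\colon G'\to U$. By Propositions \ref{criterion} and \ref{envelope}, $G'$ has an order extending that of $G=G\times1$.

Let $Y$ be the double mapping cylinder of $BG\times BU\leftarrow BH\to BU$. Define $g\colon Y\to X$ as the first projection followed by $f$ on $BG\times BU$, as $(y,s)\mapsto\gamma_y(s)$ on $BH\times[0,1]$, and as the constant map on the other copy of $BU$. There is a homotopy equivalence $BG'\to Y$ which is the identity on $BG$, and we let $f'$ be its composite with $g$. It suffices to show that $c$ becomes zero on reduced homology in $\Phi(g)$.

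The space $\Phi(g)$ contains $\Phi(f)\times BU$. As $U$ is acyclic, the projection $\Phi(f)\times BU\to\Phi(f)$ is an isomorphism on homology. So the maps $(c,*)$ and $(c,Bi)$ from $BH$ to $\Phi(f)\times BU$ agree on homology. Now the homotopy $y\mapsto\big((y,s),\gamma_y|_{[s,1]}\big)$ deforms $(c,Bi)$, inside $\Phi(g)$, to a map that factors through the acyclic space $BU$.
\end{proof}

\begin{lemma}\label{simple step}
Let $(G,f)$ be an ordered group over $X$, and let $a,b\in N(f)$ with $a\ne1$. Then there is an enlargement $(G',f')$ such that $b$ lies in the normal closure of $a$ in $N(f')$.
\end{lemma}

\begin{proof}
Extend the order of $G$ to $E=G*\langle z\rangle$, and extend $f$ to $BE\simeq BG\vee S^1$ by the constant map on $S^1$. The elements
\[w_1=z,\qquad w_2=bz,\qquad w_3=[a,z]\]
have trivial image in $\pi_1(X)$. Each generates a relatively convex subgroup of $E$. Indeed, $\langle w_1\rangle$ and $\langle w_2\rangle$ are retracts. The element $w_3$ is cyclically reduced of length four and is not a proper power, so it generates its own centralizer.

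Choose an embedding $e\mapsto\bar e$ of $E$ in a group $S$ as in Proposition \ref{normal closure}, and put
\[G'=\langle E,S,y_1,y_2,y_3\mid y_1=1,\ y_iw_iy_i^{-1}=\bar w_i\ \ (i=1,2,3)\rangle.\]
This is the fundamental group of a graph of groups with two vertices and three edges. Let $\rho\colon G'\to S$ be the given embedding on $E$, the identity on $S$, and trivial on the $y_i$. By Proposition \ref{criterion}, $G'$ has an order making $\rho$ monotone, and this order extends that of $E$. Extend $f$ over the corresponding graph of spaces, by the constant map on $BS$ and by pointed null-homotopies on the three cylinders. We obtain an enlargement $(G',f')$ such that $N(f')$ contains $z$, $S$ and the $y_i$.

The normal closure of $a$ in $N(f')$ contains $w_3$, hence $\bar w_3$, hence $\bar w_1$ and $\bar w_2$. So it contains $b=w_2w_1^{-1}$.
\end{proof}

\begin{theorem}\label{main}
Every ordered group $(G,f)$ over a connected CW complex $X$ has an enlargement $(G',f')$ such that $f'\colon BG'\to X$ is acyclic and the kernel of $G'\to\pi_1(X)$ is simple. If $G$ and $X$ are countable, then $G'$ can be taken countable.
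\end{theorem}

\begin{proof}
Consider the following statements.
\begin{itemize}
\item[$(C_n)$] For every path-connected space $Y$, each class in $H_n(Y)$ comes from $H_n(BH)$ under some map $BH\to Y$, with $H$ countable and orderable.
\item[$(K_n)$] Every ordered group over a connected CW complex has an enlargement whose homotopy fibre is connected and has $H_q=0$ for $1\le q\le n$. The enlargement is countable if the group and the complex are.
\end{itemize}

First, for $n\ge0$, the statements $(C_1),\dots,(C_n)$ imply $(K_n)$. Taking the free product with a free group, we obtain an enlargement $(G_0,f_0)$ such that $G_0\to\pi_1(X)$ is surjective with non-trivial kernel. All further enlargements then have connected fibres. Given $(G_k,f_k)$, well-order the classes in the groups $H_q(\Phi(f_k))$ with $1\le q\le n$. Each comes from a countable orderable group, so we can kill them one after another by Lemma \ref{killing}, taking unions at limit stages. This gives $(G_{k+1},f_{k+1})$, and the union over $k\in\mathbb N$ is as required. In the countable case $\Phi(f_k)$ has countable homotopy groups, hence countable homology, and only countably many steps are taken.

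Next, $(K_n)$ implies $(C_{n+1})$. Every homology class comes from a finite connected complex, so we may assume that $Y$ is one. Applying $(K_n)$ to the trivial group over $Y$ gives a map $BH\to Y$, with $H$ countable and ordered. In its Serre spectral sequence the row $0$ is $H_*(Y)$, and the rows $1,\dots,n$ vanish. So every differential leaving $H_{n+1}(Y)$ is zero, and $H_{n+1}(BH)\to H_{n+1}(Y)$ is surjective.

By induction, $(C_n)$ holds for all $n\ge1$. Now repeat the first construction, this time killing the classes of all positive degrees. In passing from $G_k$ to $G_{k+1}$, also apply Lemma \ref{simple step} to all pairs $a\neq 1$, $b$ in $N(f_k)$. The union $(G',f')$ has acyclic homotopy fibre, and $N(f')$ is simple.
\end{proof}

\begin{corollary}\label{consequences}
\begin{enumerate}
\item Every simply connected CW complex is homotopy equivalent to $BG^+$ for a simple ordered group $G$.
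\item Every group is the quotient of an ordered group by a simple acyclic normal subgroup.
\item For every sequence $(A_n)_{n\ge1}$ of abelian groups, there is an ordered group $G$ with $H_n(G)\cong A_n$ for all $n\geq 1$.
\end{enumerate}
In each case the ordered group can be chosen to contain any given ordered group.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a constant map. For (2) take for $X$ the classifying space of the given group, and for (3) a wedge of Moore spaces.
\end{proof}

\section{Characterization of the spaces realized by finitely generated ordered groups}

For finitely generated groups the order does impose a condition, because a non-trivial finitely generated orderable group maps onto $\Z$. We show that it imposes no other.

\begin{theorem}\label{fg}
Let $X$ be a connected CW complex that is not contractible. The following conditions are equivalent:
\begin{enumerate}
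\item there is an acyclic map $BG\to X$ with $G$ finitely generated and orderable;
\item $X$ has countable homotopy type, $\pi_1(X)$ is finitely generated, and $H^1(X;\Z)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{itemize}
\item $(1)\Rightarrow(2)$: The group $\pi_1(X)$ is a quotient of $G$, and a plus construction of a countable complex is countable. Since $X$ is not contractible, $G$ is non-trivial, so that $H^1(X;\Z)\cong H^1(G;\Z)\ne0$.

\item $(2)\Rightarrow(1)$: By Theorem \ref{main} there is an acyclic map $f\colon BG\to X$ with $G$ countable and ordered. Put $N=N(f)$. Choose a surjection $\chi\colon G\to\Z$ that factors through $\pi_1(X)$, an element $t$ with $\chi(t)=1$, and a loop $\ell\colon S^1\to X$ representing the image of $t$. There are $g_1,\dots,g_k\in\Ker(\chi)$ which generate $G$ together with $N$ and $t$.

The space $\Phi(f)$ is acyclic and has countable homotopy type. Applying Theorem \ref{main} to it gives a countable acyclic ordered group $L$, and a homomorphism $\alpha\colon L\to G$ with image $N$ such that $f\circ B\alpha$ is null-homotopic. Let $H=L*\langle t\rangle$, and define $\alpha_0,\alpha_1\colon H\to G$ by
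\[\alpha_0|_L=1,\qquad\alpha_1|_L=\alpha,\qquad\alpha_0(t)=\alpha_1(t)=t.\]
Put $\chi_H=\chi\alpha_0=\chi\alpha_1$. Its kernel is a free product of copies of $L$, hence is acyclic. As $BH\simeq BL\vee S^1$, both maps $f\circ B\alpha_i$ are homotopic to $\ell\circ B\chi_H$. Consider the orderable group
\[G_1=\{(g,h)\in G\times H\mid\chi(g)=\chi_H(h)\}\]
and the embeddings $j_i=(\alpha_i,1_H)\colon H\to G_1$. The projection $G_1\to G$ is surjective with acyclic kernel, so $BG_1\to BG\to X$ is acyclic. Let $S\supseteq H$ be given by Corollary \ref{fg envelope} for $\chi_H$, and form
\[G'=S*_HG_1*_HS,\]
using $j_0$ on the left and $j_1$ on the right.

The identities of the two copies of $S$ and the projection $G_1\to H$ define a homomorphism $G'\to S$. By Proposition \ref{criterion}, $G'$ is orderable.

Let $G''$ be the subgroup generated by the two copies of $S$ and the elements $(g_i,1)$. It contains $j_1(l)j_0(l)^{-1}=(\alpha(l),1)$ for all $l\in L$, hence $N\times1$. It also contains $j_0(t)=(t,t)$, hence $\Ker(\chi)\times1$. Since $G_1=(\Ker(\chi)\times1)\,j_0(H)$, we get $G''=G'$. Thus $G'$ is finitely generated.

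Finally, the diagram
\begin{center}
\begin{tikzcd}
BS \arrow[d] & BH \arrow[l] \arrow[r,"Bj_0"] \arrow[d] & BG_1 \arrow[d] & BH \arrow[l,"Bj_1"'] \arrow[r] \arrow[d] & BS \arrow[d]\\
S^1 & S^1 \arrow[l,equal] \arrow[r,"\ell"'] & X & S^1 \arrow[l,"\ell"] \arrow[r,equal] & S^1
\end{tikzcd}
\end{center}
commutes up to homotopy, and its vertical maps are acyclic. A choice of homotopies gives a map $BG'\to X$ between the homotopy colimits of the rows. It is acyclic by the Mayer--Vietoris sequence with local coefficients. \qedhere
\end{itemize}
\end{proof}

\section{Ordered groups with a finite classifying space}

There is no non-trivial acyclic orderable group of type F. In this section the role of acyclic groups is played by the following ones.

\begin{definition}
A \emph{homology circle} is an orderable group $U$ of type F with a homomorphism $\chi\colon U\to\Z$ that is an isomorphism on homology. A group $G$ of type F with a surjection $\chi\colon G\to\Z$ is \emph{good} when it is a relatively convex subgroup of a homology circle, compatibly with $\chi$.
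\end{definition}

Our basic example is the figure-eight knot group $W=F(a,b)\rtimes\langle\mu\rangle$, where $F(a,b)$ is free and $\mu$ commutes with $\lambda=[a,b]$. It is orderable \cite{PR}, so the projection onto $\langle\mu\rangle$ makes it a homology circle. The subgroup $\langle\mu,\lambda\rangle\cong\Z^2$ is the centralizer of $\lambda$, hence is relatively convex.

\begin{lemma}\label{good}
Let $(U,\chi)$ be a homology circle, and let $H\le G$ be relatively convex subgroups of $U$ of type F. Then:
\begin{enumerate}
\item $U\times\Z$ is good, with respect to the second projection;
\item $G*_HU$ is good, with respect to the map given by $\chi$ on both factors.
\end{enumerate}
\end{lemma}

\begin{proof}
The group
\[V=(U\times\langle\mu\rangle)*_{H\times\langle\mu\rangle}(H\times W)\]
is of type F and retracts onto $U\times\langle\mu\rangle$. It is orderable by Proposition \ref{criterion}. Choose $t\in U$ with $\chi(t)=1$. Then $V$ retracts further onto $\langle t,\mu\rangle\cong\Z^2$. By the K\"unneth formula and the Mayer--Vietoris sequence, the inclusion of this subgroup in $V$ is an isomorphism on homology.

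Let $W'$ be a second copy of $W$, and let $U_\theta$ be the amalgam of $V$ and $W'$ along an isomorphism $\theta\colon\langle t,\mu\rangle\to\langle\mu',\lambda'\rangle$. It retracts onto $W'$, and this retraction is an isomorphism on homology. By Proposition \ref{criterion}, $U_\theta$ is a homology circle in which $V$ is relatively convex. The choice $\theta(t)=\lambda'$, $\theta(\mu)=\mu'$ proves (1).

Now choose $\theta(t)=\mu'$ and $\theta(\mu)=\lambda'$, so that $U_\theta\to\Z$ restricts to $\chi$ on $U$. Let $V_\infty$ be the amalgam over $H$ of all the conjugates $a^nUa^{-n}$, $n\in\Z$. In the chain
\[V\ \ge\ U*_H(H\times F(a,b))\ \ge\ U*_H(H\times\langle a\rangle)\ \ge\ V_\infty\ \ge\ U*_H aUa^{-1},\]
each group is, alternately, the kernel of a map to $\Z$ or a retract of the preceding one. Hence the double $U*_HU$ is good. By Theorem \ref{vertex}, $G$ is relatively convex in $G*_HU$, and then $G*_HU$ is relatively convex in $U*_G(G*_HU)=U*_HU$. This proves (2).
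\end{proof}

\begin{theorem}\label{times circle}
For every finite connected CW complex $X$ there are an orderable group $G$ of type F and a map $BG\to X\times S^1$ which is an isomorphism on homology for all local coefficients pulled back from $X$.
\end{theorem}

\begin{proof}
We may replace $X$ by a finite simplicial complex $K$. Following the pattern of \cite{Maunder}, we construct a finite complex $Y(K)$, subcomplexes $Y(L)$ for the subcomplexes $L$ of $K$, compatible with unions and intersections, and a map $p\colon Y(K)\to K$ with $p(Y(L))\subseteq L$, such that:
\begin{itemize}
\item[(a)] if $L$ is connected, then $Y(L)$ is connected and aspherical, and $G_L=\pi_1(Y(L))$ embeds in $G_K$ as a relatively convex subgroup;
\item[(b)] $G_K$ is good for some $\chi$, and $\chi\colon G_\sigma\to\Z$ is an isomorphism on homology for every closed simplex $\sigma$.
\end{itemize}

If $K$ is a graph, take $Y(L)=L\times S^1$. Then $G_L$ is a retract of $G_K$. The free group $\pi_1(K)$ is a retract of the derived subgroup of $F(a,b)$, so it is relatively convex in $W$. Hence $G_K$ is good by Lemma \ref{good}(1).

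Suppose that the construction has been made for $K$, and add a simplex $\sigma$ of dimension at least $2$ with $\partial\sigma\subseteq K$. Let $U\ge G_K$ be a homology circle given by (b), and put $H=G_{\partial\sigma}$. Let $Y(\sigma)$ be the mapping cylinder of a cellular map from $Y(\partial\sigma)$ to a finite classifying space of $U$ that realizes $H\le U$. For $\partial\sigma\subseteq L\subseteq K$, set $Y(L\cup\sigma)=Y(L)\cup_{Y(\partial\sigma)}Y(\sigma)$. Since $\sigma$ is contractible, $p$ extends with $p(Y(\sigma))\subseteq\sigma$. If $L\cup\sigma$ is connected, then so is $L$, and $Y(L\cup\sigma)$ is aspherical with fundamental group $G_L*_HU$. Property (a) follows by applying Theorem \ref{vertex} to this amalgam and then to
\[G_K*_HU=G_K*_{G_L}(G_L*_HU).\]
Property (b) follows from Lemma \ref{good}(2) and from $G_\sigma=U$.

Together with a map $Y(K)\to S^1$ realizing $\chi$, the map $p$ gives $Y(K)\to K\times S^1$. Each restriction $Y(\sigma)\to\sigma\times S^1$ is an isomorphism on homology with constant coefficients. A Mayer--Vietoris induction on the number of simplices of $L$ shows that each $Y(L)\to L\times S^1$ is an isomorphism on homology for all coefficients coming from $K$.
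\end{proof}

If only the integral homology groups are prescribed, the answer is complete.

\begin{theorem}\label{type F}
Let $(A_n)_{n\ge1}$ be a sequence of abelian groups, not all zero. The following conditions are equivalent:
\begin{enumerate}
\item there is an orderable group $G$ of type F with $H_n(G)\cong A_n$ for all $n\ge1$;
\item the $A_n$ are finitely generated and almost all zero, and $A_1$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{itemize}
\item $(1)\Rightarrow(2)$: The group $G$ is non-trivial and of type F, and so it maps onto $\Z$.

\item $(2)\Rightarrow(1)$: For a group $G$ with a surjection $\chi$ onto $\Z$, let $h_n(G)$ be the kernel of $H_n(G)\to H_n(\Z)$. These groups vanish for homology circles. They satisfy the Mayer--Vietoris sequence for amalgams over subgroups on which $\chi$ is surjective. We claim that, for each cyclic group $C$ and each $n\ge1$, some good group has $h_n\cong C$ and $h_q=0$ for $q\neq n$.

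Let $n=1$. By Lemma \ref{good}(2) the free group $F_2=\Z*\Z$ is good, which settles the case $C=\Z$. The same lemma shows that $F_2*U$ is good for some homology circle $U$, and hence so is its retract $F_3=F_2*\Z$. Choose a basis $t,x,y$ of $F_3$ with $\chi(t)=1$ and $\chi(x)=\chi(y)=0$. For $C=\Z/k$, put $v=x^k[x,y]$. This element is not a proper power, so it generates its centralizer in $F(x,y)$. By Theorem \ref{vertex}, $\langle t,v\rangle$ is relatively convex in $F_3=\langle t,v\rangle*_{\langle v\rangle}F(x,y)$. Lemma \ref{good}(2) now gives good groups
\[G_1=F_3*_{\langle t,v\rangle}U_1\qquad\text{and}\qquad G_2=G_1*_{\langle t,y\rangle}U_2,\]
where $U_1\ge F_3$ and $U_2\ge G_1$ are homology circles. Both have $h_q=0$ for $q\ne1$, while $h_1(G_1)=\Z/k\oplus\Z$ and $h_1(G_2)=\Z/k$.

If $G$ is good, and relatively convex in the homology circle $U$, then $U*_GU$ is good and $h_{q+1}(U*_GU)\cong h_q(G)$ for all $q\geq 0$. The claim follows by induction on $n$.

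Now split off one summand $\Z$ from $A_1$. Decompose the remainder and the other $A_n$ into cyclic groups, and take a good group for each of them. In each good group choose an element $t$ with $\chi(t)=1$, and amalgamate all these groups over $\langle t\rangle$. The result is of type F and has the prescribed homology. It is orderable by Proposition \ref{criterion}, applied to $\rho=\chi$. \qedhere
\end{itemize}
\end{proof}

\section{Kernels of universal central extensions of preordered groups}

We end by applying Theorem \ref{main} to the Galois structure $\Gamma$ of \cite{GM}. It is given by the reflection of $\mathsf{PreOrdGrp}$ onto the category $\mathsf{Mono(Ab)}$ of pairs $(A,A_0)$, with $A$ an abelian group and $A_0$ a subgroup. By \cite[Lemma 6.2 and Theorem 6.3]{GM}, a morphism $f\colon(G,P)\to(H,Q)$ is a \emph{$\Gamma$-central extension} if and only if
\begin{itemize}
\item[(i)] $f(G)=H$, $f(P)=Q$, and $\Ker(f)$ is central in $G$;
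\item[(ii)] $yx^{-1}\in P$ whenever $x,y\in P$ and $f(x)=f(y)$.
\end{itemize}
Its kernel $(\Ker(f),\Ker(f)\cap P)$ then lies in $\mathsf{Mono(Ab)}$. We call it \emph{universal} if it is initial among the $\Gamma$-central extensions of $(H,Q)$. The kernel of such an extension is the counterpart of the Schur multiplier of a perfect group, and the following lemma computes it.

\begin{lemma}\label{universal}
Let $(H,Q)$ be a preordered group, and let $N=QQ^{-1}$ be the normal subgroup generated by $Q$. If $H$ is perfect and $N=[N,H]$, then $(H,Q)$ has a universal $\Gamma$-central extension, with kernel
\[\big(H_2(H),\ \Ker(H_2(H)\to H_2(H/N))\big).\]
\end{lemma}

\begin{proof}
Let $u\colon\tilde H\to H$ be the universal central extension of groups, whose kernel is $H_2(H)$. Put $\tilde N=[u^{-1}(N),\tilde H]$ and $\tilde Q=\tilde N\cap u^{-1}(Q)$. Since $u(\tilde N)=N$, the morphism $u\colon(\tilde H,\tilde Q)\to(H,Q)$ satisfies (i). It satisfies (ii) because $\tilde N\cap\Ker(u)\subseteq\tilde Q$.

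Let $f\colon(G,P)\to(H,Q)$ be $\Gamma$-central, and let $g\colon\tilde H\to G$ be the unique homomorphism over $H$. We must check that $g(\tilde Q)\subseteq P$. The subgroup $PP^{-1}$ is normal and $f^{-1}(N)=PP^{-1}\Ker(f)$, so that $g(\tilde N)\subseteq[f^{-1}(N),G]\subseteq PP^{-1}$. For $x\in\tilde Q$, write $g(x)=p_1p_2^{-1}$ with $p_1,p_2\in P$, and choose $p\in P$ with $f(p)=u(x)$. Then $f(p_1)=f(pp_2)$, so $g(x)p^{-1}=p_1(pp_2)^{-1}\in P$ by (ii). Hence $g(x)\in P$.

The canonical map from $\tilde H$ to the universal central extension of $H/N$ kills $\tilde N$. On the other hand, $\tilde H/\tilde N$ is a perfect central extension of $H/N$. These two perfect central extensions of $H/N$ map to each other, and so they are isomorphic. Therefore $\tilde Q\cap\Ker(u)=\tilde N\cap\Ker(u)$ is the kernel of $H_2(H)\to H_2(H/N)$.
\end{proof}

\begin{theorem}\label{Galois}
Every object $(A,A_0)$ of $\mathsf{Mono(Ab)}$ is the kernel of the universal $\Gamma$-central extension of a partially ordered group $(H,Q)$ whose order extends to a total one. If $A_0=A$, then $(H,Q)$ can be taken simple and totally ordered.
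\end{theorem}

\begin{proof}
Choose a group $J$ and an acyclic map $BJ\to K(A/A_0,2)$, with $J$ trivial if $A_0=A$. Form the homotopy pullback
\begin{center}
\begin{tikzcd}
X \arrow[r] \arrow[d] & {K(A,2)} \arrow[d]\\
BJ \arrow[r] & {K(A/A_0,2).}
\end{tikzcd}
\end{center}
The upper map is acyclic. The left-hand map has simply connected fibre $K(A_0,2)$, so $\pi_1(X)=J$. By Theorem \ref{main} there is an acyclic map $BH\to X$ with $H$ ordered, such that the kernel $N$ of $H\to J$ is simple and perfect. Then $H_1(H)=0$ and $N=[N,H]$, and the square identifies $H_2(H)\to H_2(H/N)$ with the quotient map $A\to A/A_0$. The set $Q=\{x\in N\mid x\ge1\}$ is the cone of a partial order on $H$, and it generates $N$. Lemma \ref{universal} gives the result. If $A_0=A$, then $N=H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} Y. Antol\'in, W. Dicks and Z. \v{S}uni\'c, \emph{Left relatively convex subgroups}, in: Topological Methods in Group Theory, London Math. Soc. Lecture Note Ser. 451, Cambridge Univ. Press, 2018; arXiv:1503.01736.

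\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{Bergman} G. M. Bergman, \emph{Ordering coproducts of groups and semigroups}, J. Algebra 133 (1990), 313--339.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CMFM} M. M. Clementino, N. Martins-Ferreira and A. Montoli, \emph{On the categorical behaviour of preordered groups}, J. Pure Appl. Algebra 223 (2019), 4226--4245.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem{DEG} M. Duckerts, T. Everaert and M. Gran, \emph{A description of the fundamental group in terms of commutators and closure operators}, J. Pure Appl. Algebra 216 (2012), 1837--1851.

\bibitem{GS} \'E. Ghys and V. Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987), 185--239.

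\bibitem{GM} M. Gran and A. Michel, \emph{Central extensions of preordered groups}, arXiv preprint, March 2023.

\bibitem{HH} J.-C. Hausmann and D. Husemoller, \emph{Acyclic maps}, Enseign. Math. 25 (1979), 53--75.

\bibitem{JK} G. Janelidze and G. M. Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra 97 (1994), 135--161.

\bibitem{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem{Leary} I. J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6 (2013), 251--284.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem{Maunder} C. R. F. Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem{Neumann} B. H. Neumann, \emph{Embedding theorems for ordered groups}, J. London Math. Soc. 35 (1960), 503--512.

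\bibitem{PR} B. Perron and D. Rolfsen, \emph{On orderability of fibred knot groups}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 147--153.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tanushevski} S. Tanushevski, \emph{A new class of generalized Thompson's groups and their normal subgroups}, Comm. Algebra 44 (2016), 4378--4410.

\end{thebibliography}

\end{document}
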